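\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite,hyperref}
\DeclareMathOperator{\ADF}{ADF}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\normtt}[1]{\Vert{#1}\Vert_2^2}
\newcommand{\normff}[1]{\Vert{#1}\Vert_4^4}
\newcommand{\tf}{\widetilde{f}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title[Optimal Rudin-Shapiro-Like Sequences]{A Parity Proof of the Classification of \\ Optimal Rudin-Shapiro-Like Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Katz, Lee, and Trunov proved that a family of Rudin-Shapiro-like sequences attains the largest possible asymptotic merit factor, $3$, exactly when its seed is the interleaving of a Golay complementary pair.
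Their proof starts from an earlier limit formula, obtained from a system of recurrences for quartic integrals.
We give a short proof, for all complex seeds and all choices of signs, that uses no earlier result.
Each step of the construction doubles the autocorrelations at even shifts, and it transforms the ratio of odd-shift to even-shift energy by the map $r\mapsto(1-r)/2$.
Both facts are read off from the expansion of a single square.
We also recover the sharper bounds for binary seeds.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the mean square autocorrelation of Rudin-Shapiro-like sequences.
We regard a sequence $(a_0,\ldots,a_d)$ of complex numbers with $a_d\neq 0$ as the polynomial $a(z)=a_0+\cdots+a_d z^d$, say that its {\it length} is $d+1$, and write $a^\dag(z)=\conj{a_d}+\cdots+\conj{a_0}z^d$.
A {\it seed} is a polynomial $f_0\in\C[z]$ with $f_0(0)\neq 0$.
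Given a seed and signs $\sigma_0,\sigma_1,\ldots\in\{1,-1\}$, the {\it Rudin-Shapiro-like polynomials} $f_0,f_1,\ldots$ are defined by
\begin{equation}\label{recursion}
f_{n+1}(z)=f_n(z)+\sigma_n z^{1+\deg f_n}f_n^\dag(-z).
\end{equation}
The classical sequences of Golay \cite{Golay-51}, Shapiro \cite{Shapiro}, and Rudin \cite{Rudin} arise from the seed $1$.

We view polynomials as functions on the complex unit circle, so that $\conj{z}=z^{-1}$.
Then
\begin{equation}\label{spectrum}
|a(z)|^2=\sum_{s\in\Z}C_{a,a}(s)z^s, \qquad\text{where}\quad C_{a,a}(s)=\sum_{j\in\Z}a_{j+s}\conj{a_j}
\end{equation}
is the {\it aperiodic autocorrelation} of $a$ at shift $s$, and terms with indices out of range are zero.
A nonzero $a$ has {\it autocorrelation demerit factor}
\[
\ADF(a)=\frac{\sum_{s\neq 0}|C_{a,a}(s)|^2}{C_{a,a}(0)^2},
\]
whose reciprocal is Golay's {\it merit factor}.

For the classical sequences, Littlewood \cite[Problem 19]{Littlewood} showed in effect that $\ADF(f_n)$ tends to $1/3$.
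H\o holdt, Jensen, and Justesen \cite[Theorem 2.3]{HJJ} proved this for the seed $1$ with arbitrary signs.
Borwein and Mossinghoff \cite{BM} computed the limit for every {\it binary} seed (one with all terms in $\{1,-1\}$), and showed that it is never below $1/3$.
Katz, Lee, and Trunov extended that result to complex seeds \cite[Theorem 1.2]{KLT-a}, and later identified the {\it optimal} seeds, for which the limit equals $1/3$.

Their answer uses two notions.
Every polynomial can be written uniquely as $g(z^2)+zh(z^2)$ with $g,h\in\C[z]$, and is then called the {\it interleaving} of $g$ with $h$.
The pair $(g,h)$ is a {\it Golay complementary pair} if $|g|^2+|h|^2$ is constant on the circle, that is, if $C_{g,g}(s)+C_{h,h}(s)=0$ whenever $s\neq 0$.
One member of the pair may be zero.
The following is the main result of \cite{KLT-b} (Theorem 1.3 there), stated together with the value of the limit (Corollary 2.2 there).

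\begin{theorem}[Katz-Lee-Trunov]\label{main}
Let the seed $f_0\in\C[z]$ be the interleaving of $g$ with $h$, and let $f_1,f_2,\ldots$ be given by \eqref{recursion} with any signs.
Then
\begin{equation}\label{limit}
\lim_{n\to\infty}\ADF(f_n)=\frac13+\frac43\cdot\frac{\sum_{s\neq 0}|C_{g,g}(s)+C_{h,h}(s)|^2}{C_{f_0,f_0}(0)^2}.
\end{equation}
In particular, the limit is at least $1/3$, and it equals $1/3$ if and only if $(g,h)$ is a Golay complementary pair.
\end{theorem}

Our contribution is a simpler proof.
The argument in \cite{KLT-b} quotes a formula for the limit in terms of $\normff{f_0}$ and $\normtt{f_0\tf_0}$, where $\tf(z)=f(-z)$, and converts it to \eqref{limit} by means of a quartic identity for interleavings.
The quoted formula is proved in \cite[\S 2]{KLT-a} by expanding three quartic integrals and diagonalizing the resulting system of recurrences.
That system also covers crosscorrelation.
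For autocorrelation alone it reduces to two coupled recurrences, for the norms $\normff{f_n}$ and $\normtt{f_n\tf_n}$ considered by Borwein and Mossinghoff.

We instead expand $|f_{n+1}|^2$ and sort its terms by the parity of the exponent before integrating anything.
The even part is simply twice the even part of $|f_n|^2$, so just one number remains to be followed as $n$ grows.
No fourth power of $f_{n+1}$ is expanded and no system is solved.
The identity for interleavings is not needed either, because the even part of $|f_0|^2$ is the very expression that defines a Golay pair.

The ingredients have a long history.
The doubling of the even part is the parallelogram identity used by Shapiro and Rudin.
When that part is constant, our argument is a form of the classical calculations in \cite{Littlewood,HJJ}; in particular, \cite[Theorem 2.1]{HJJ} shows that the autocorrelations at nonzero even shifts vanish for the seed $1$.
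Katz and Moore \cite{KM} and Katz and van der Linden \cite{KvdL} treat families grown from a Golay pair, and the latter use the same expansion and the same separation of positive from negative exponents as we do.
For general seeds, the expansion appears in the proof of \cite[Lemma 2.3]{KLT-a}, where it serves to compute the $L^2$ norm.
The energies of our even and odd parts are $(\normff{f_n}\pm\normtt{f_n\tf_n})/2$, so the recurrences we obtain for them are equivalent to the known ones; the gain lies in how they are derived and used.
Finally, the link between Golay pairs and sequences whose autocorrelations vanish at nonzero even shifts goes back to Taki, Miyakawa, Hatori, and Namba \cite{TMHN}.

Katz, Lee, and Trunov also bound the limit for binary seeds that are not optimal.
The extremal cases are described by the following notion \cite[Definition 1.5]{KLT-b}.

\begin{definition}\label{almost}
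Suppose that the nonzero binary sequences $g$ and $h$ do not form a Golay pair, and put $c(s)=C_{g,g}(s)+C_{h,h}(s)$.
The pair $(g,h)$ is {\it almost-complementary} in each of these cases:
\begin{enumerate}[(i)]
\item the lengths differ by one, and $|c(s)|\leq 1$ for all $s\neq 0$;
\item the lengths are equal and odd, and $|c(s)|\leq 2$ for all $s\neq 0$;
\item the lengths are equal and even, $|c(s)|\leq 2$ for all $s\neq 0$, and $c(s)\neq 0$ for at most two nonzero $s$.
\end{enumerate}
\end{definition}

The next result, together with Theorem \ref{main}, gives all parts of \cite[Theorem 1.6]{KLT-b}.

\begin{theorem}[Katz-Lee-Trunov]\label{binary}
In Theorem \ref{main}, suppose that $f_0$ is binary of length $\ell$, and call the limit $L$.
The pair $(g,h)$ is always a Golay pair if $\ell\leq 2$, and is never one if $\ell>2$ and $4\nmid\ell$.
Whenever it is not a Golay pair,
\[
L\geq\frac13+\frac{1}{3\ell^2}\cdot
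\begin{cases}
4(\ell-1) & \text{if $\ell$ is odd,}\\
8(\ell-2) & \text{if $\ell\equiv 2\pmod 4$,}\\
32 & \text{if $\ell\equiv 0\pmod 4$,}
\end{cases}
\]
and equality holds exactly when $(g,h)$ is almost-complementary.
\end{theorem}

Section \ref{sec-main} contains the entire proof of Theorem \ref{main}.
In Section \ref{sec-binary} we deduce Theorem \ref{binary}, and in Section \ref{sec-exist} we comment on the lengths of optimal binary seeds.

\section{Proof of Theorem \ref{main}}\label{sec-main}

For a Laurent polynomial $a$, let $\int a$ be its mean on the unit circle.
Then $\normtt{a}=\int|a|^2$ is the sum of the squared magnitudes of its coefficients.
Write
\[
|f_n|^2=E_n+O_n,
\]
where $E_n$ collects the terms with even exponent and $O_n$ those with odd exponent.
Replacing $z$ by $-z$ gives $|\tf_n|^2=E_n-O_n$, so $E_n$ and $O_n$ are real on the circle.

\begin{lemma}\label{step}
For every $n\geq 0$, we have
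\[
E_{n+1}=2E_n \qquad\text{and}\qquad \normtt{O_{n+1}}=2\normtt{E_n}-2\normtt{O_n}.
\]
\end{lemma}
\begin{proof}
Put $f=f_n$ and $d=\deg f$.
Since $f^\dag(z)=z^d\conj{f(z)}$, recursion \eqref{recursion} says that $f_{n+1}(z)=f(z)\pm z^{2d+1}\conj{f(-z)}$.
Hence
\[
|f_{n+1}|^2=|f|^2+|\tf|^2+w+\conj{w}=2E_n+w+\conj{w},
\]
where $w=\pm z^{-2d-1}f\tf$.
Now $f(z)f(-z)$ is an even polynomial of degree $2d$.
So the exponents in $w$ are odd and negative, and those in $\conj{w}$ are odd and positive.
It follows that $E_{n+1}=2E_n$, that $O_{n+1}=w+\conj{w}$, and that
\[
\normtt{O_{n+1}}=2\int|w|^2=2\int|f|^2|\tf|^2=2\int(E_n^2-O_n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{spectrum}, the constant coefficient of $E_n$ is $C_{f_n,f_n}(0)$, which is positive since $f_n(0)=f_0(0)\neq 0$.
Separating even shifts from odd shifts gives $1+\ADF(f_n)=K_n(1+r_n)$, where
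\[
K_n=\frac{\normtt{E_n}}{C_{f_n,f_n}(0)^2} \qquad\text{and}\qquad r_n=\frac{\normtt{O_n}}{\normtt{E_n}}.
\]
Doubling $E_n$ doubles its constant coefficient, so Lemma \ref{step} yields
\[
K_{n+1}=K_n \qquad\text{and}\qquad r_{n+1}=\frac{1-r_n}{2}.
\]
Thus $r_n-\frac13=(-\frac12)^n(r_0-\frac13)$ tends to zero, and $\ADF(f_n)$ tends to $\frac13+\frac43(K_0-1)$.

The cross terms in $|g(z^2)+zh(z^2)|^2$ have odd exponents, so $E_0=|g(z^2)|^2+|h(z^2)|^2$; that is,
\begin{equation}\label{even}
C_{f_0,f_0}(2s)=C_{g,g}(s)+C_{h,h}(s) \qquad\text{for all $s\in\Z$.}
\end{equation}
Therefore $K_0-1$ is the last fraction in \eqref{limit}.
It is nonnegative, and it vanishes precisely when $(g,h)$ is a Golay pair.
\end{proof}

\section{Proof of Theorem \ref{binary}}\label{sec-binary}

Let $f_0=(a_0,\ldots,a_{\ell-1})$ be binary.
By \eqref{even}, the function $c$ of Definition \ref{almost} is $c(s)=C_{f_0,f_0}(2s)$.
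It satisfies $c(-s)=c(s)$ and vanishes for $|s|\geq\ell/2$, so \eqref{limit} becomes
\[
L=\frac13+\frac{8T}{3\ell^2}, \qquad\text{where}\quad T=\sum_{0<s<\ell/2}c(s)^2.
\]
We bound $T$ using the same congruences as \cite{KLT-b}, but apply them directly to the seed.
They are standard; see, for example, the survey \cite{Schmidt}.

\begin{lemma}\label{congruence}
If $0<s<\ell/2$, then $c(s)\equiv\ell\pmod 2$.
If moreover $\ell=2m$, then $c(s)+c(m-s)\equiv\ell\pmod 4$.
\end{lemma}
\begin{proof}
The number $c(s)$ is a sum of $\ell-2s$ signs.
If $\ell=2m$, then $c(s)+c(m-s)=\sum_{j=0}^{\ell-1}a_ja_{j+2s}$, with indices now read modulo $\ell$.
The product of these $\ell$ signs is $\prod_j a_j^2=1$, so an even number of them equal $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
The pair $(g,h)$ is a Golay pair if and only if $T=0$.
For $\ell\leq 2$ the sum $T$ is empty, so assume that $\ell>2$.

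If $\ell$ is odd, then $T$ is a sum of $(\ell-1)/2$ odd squares.
So $T\geq(\ell-1)/2>0$, and the bound is attained exactly when $|c(s)|\leq 1$ for all $s\neq 0$.

If $\ell=2m$ with $m$ odd, then the indices in $T$ fall into $(m-1)/2$ pairs $\{s,m-s\}$.
By Lemma \ref{congruence}, one of $c(s)$ and $c(m-s)$ is $0$ modulo $4$ and the other is $2$ modulo $4$.
So $T\geq 2(m-1)=\ell-2>0$, and the bound is attained exactly when $|c(s)|\leq 2$ for all $s\neq 0$.

If $4\mid\ell$ and $T\neq 0$, then $T$ is a nonzero sum of even squares.
So $T\geq 4$, and the bound is attained exactly when $c(s)=\pm 2$ for one positive $s$ and $c(s)=0$ for all other positive $s$.

In each case, the bound on $T$ is the stated bound on $L$, and the condition for equality is the corresponding case of Definition \ref{almost}.
\end{proof}

\section{Existence of optimal binary seeds}\label{sec-exist}

By Theorems \ref{main} and \ref{binary}, an optimal binary seed of length $\ell>1$ exists if and only if $\ell$ is even and some two binary sequences of length $\ell/2$ form a Golay pair.
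Turyn \cite{Turyn} constructed such pairs of length $2^a10^b26^c$ for all integers $a,b,c\geq 0$.
The argument given here does not decide whether other lengths occur, nor for which lengths almost-complementary pairs exist.
Both questions are discussed in \cite[\S 4]{KLT-b}.

\end{document}
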